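\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\pO}{\partial\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\ue}{u_\eps}
\newcommand{\ve}{v_\eps}
\newcommand{\uex}{u_{\eps x}}
\newcommand{\vex}{v_{\eps x}}
\newcommand{\uexx}{u_{\eps xx}}
\newcommand{\vexx}{v_{\eps xx}}
\newcommand{\K}{K_\eps}
\newcommand{\F}{\mathcal{F}_\eps}
\newcommand{\D}{\mathcal{D}_\eps}
\newcommand{\tme}{T_{max,\eps}}
\newcommand{\ts}{T_\star}
\newcommand{\us}{u_\star}
\newcommand{\vs}{v_\star}
\newcommand{\chis}{\chi_\star}
\newcommand{\chiss}{\chi_{\star\star}}

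\begin{document}
\title{Existence and stabilization in a fully cross-diffusive\\
predator-prey system: a short proof via indirect taxis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the Neumann problem for
\[
 \left\{\begin{array}{l}
 u_t=D_1u_{xx}-\chi_1(uv_x)_x+u(\lambda_1-u+a_1v),\\[1mm]
 v_t=D_2v_{xx}+\chi_2(vu_x)_x+v(\lambda_2-v-a_2u)
 \end{array}\right.\qquad\qquad(\star)
\]
in a bounded interval, all parameters being positive. Tao and Winkler proved that
($\star$) has a global weak solution for all positive data in $W^{1,2}$, and that this
solution converges uniformly to a constant equilibrium if $\chi_1$ and $\chi_2$ lie below
a threshold which does not depend on the data.

We give a short proof of both results. The approximate problems are semilinear and of
second order. Eventual regularity follows from one application of Gronwall's lemma to the
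pair $(\chi_2u,\chi_1v)$, and the Lyapunov argument is carried out on the weak solution
itself. A last section shows that the reasoning also covers the thin-film approximation
of Tao and Winkler, without any need to adapt its exponents to the kinetics.\\[5pt]
{\bf Key words:} cross-diffusion, pursuit-evasion, indirect taxis, large time behavior\\
{\bf MSC (2020):} 35K51 (primary); 35B40, 35D30, 35Q92, 92C17 (secondary)
\end{abstract}

\section{Introduction}

When predators move toward their prey and the prey moves away from them, each density
drives the flux of the other. Such pursuit-evasion systems were proposed in \cite{TBHB}.
Their diffusion matrix is not triangular, so the scalar regularity arguments familiar from
Keller-Segel models cannot be applied to one equation at a time. A theory of weak
solutions for large data in one dimension is due to Tao and Winkler, first without
kinetics (\cite{TW0}) and then with Lotka-Volterra kinetics (\cite{TW}). Fuest constructed
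weak solutions for nonlinear diffusion and saturated taxis, also in higher dimensions
(\cite{F22}), and classical solutions near constant equilibria (\cite{F20}). The three
large-data constructions all pass through fourth-order equations of thin-film type.

\medskip\noindent
{\bf Objectives and challenges.}\quad
Our aim is a short proof of the main results of \cite{TW}. These concern the problem
\begin{equation}\label{0}
 \left\{\begin{array}{ll}
 u_t=D_1u_{xx}-\chi_1(uv_x)_x+uf_1(u,v), & x\in\Omega,\ t>0,\\[1mm]
 v_t=D_2v_{xx}+\chi_2(vu_x)_x+vf_2(u,v), & x\in\Omega,\ t>0,\\[1mm]
 u_x=v_x=0, & x\in\pO,\ t>0,\\[1mm]
 u(x,0)=u_0(x),\quad v(x,0)=v_0(x), & x\in\Omega,
 \end{array}\right.
\end{equation}
with
\[
 f_1(u,v):=\lambda_1-u+a_1v,\qquad f_2(u,v):=\lambda_2-v-a_2u.
\]
Throughout, $\Omega\subset\R$ is a bounded open interval, the numbers
$D_i,a_i,\lambda_i,\chi_i$ are positive, and
\begin{equation}\label{init}
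 u_0,v_0\in W^{1,2}(\Omega)\quad\mbox{are positive in }\bom.
\end{equation}
We take from \cite{TW} the three kinds of functionals on which the analysis rests: the
entropy $\chi_2\io u\ln u+\chi_1\io v\ln v$, in whose evolution the taxis terms cancel; a
weighted sum of $\io u_x^2$ and $\io v_x^2$, which can be controlled as long as it is
small; and Volterra's Lyapunov functional. The difficulty is to use them rigorously. In
\cite{TW} this is done by a degenerate fourth-order approximation with an added fast
diffusion and with modified taxis and kinetic terms, designed to respect all three.

\medskip\noindent
{\bf Approximation by indirect taxis.}\quad
We smooth only the two signals. For $\eps\in(0,1)$ let $\K\varphi$ be the solution $z$ of
$-\eps z_{xx}+z=\varphi$ in $\Omega$ with $z_x=0$ on $\pO$, and consider
\begin{equation}\label{0eps}
 \left\{\begin{array}{l}
 u_{\eps t}=D_1\uexx-\chi_1\big(\ue(\K\ve)_x\big)_x+\ue f_1(\ue,\ve),\\[1mm]
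 v_{\eps t}=D_2\vexx+\chi_2\big(\ve(\K\ue)_x\big)_x+\ve f_2(\ue,\ve)
 \end{array}\right.
\end{equation}
under the boundary and initial conditions of (\ref{0}). Three observations then shorten
the argument.
\begin{itemize}
\item System (\ref{0eps}) is semilinear, and positivity comes from the maximum principle.
Since the same symmetric operator $\K$ acts in both equations, the cancellation in the
entropy remains exact, and the entropy needs no correction.
\item For $U=\chi_2u$ and $V=\chi_1v$ both taxis coefficients equal $1$. The entropy makes
$(U,V)$ of size $O(\chi_1+\chi_2)$ in $W^{1,2}$ at some instant of every late unit time
interval, and Gronwall's lemma bridges the gaps. This replaces the central and longest
step \cite[Lemma~6.2]{TW}, in which a weight proportional to $(\chi_1/\chi_2)^{15/13}$ is
balanced against a superlinear absorption term.
\item Smallness of $U$ and $V$ is just what Volterra's functional requires, and at late
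times the weak solution is regular enough to be tested directly. Hence the approximation
need not be compatible with that functional.
\end{itemize}
Systems like (\ref{0eps}) are known as models of indirect pursuit and evasion
(\cite{ATV}, \cite{LTW}), and entropy-preserving nonlocal approximation is an established
idea (\cite{DM}, \cite{JPZ}). Closest to our construction is the work \cite{JVZ} of
J\"ungel, Vetter and Zurek, whose regularization in one dimension is the one used here.
They pass to the local limit for symmetric positive definite interaction matrices, for
which the interaction itself dissipates entropy; ours is skew-symmetric in the variables
$U,V$. A limit from indirect to direct taxis with a single taxis term is studied in
\cite{TeW}.

\medskip\noindent
{\bf Main results.}\quad
The first result asserts global solvability for all parameters.

\begin{theo}\label{t1}
Assume (\ref{init}). Then (\ref{0}) has a global weak solution $(u,v)$ in the sense of
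Definition \ref{dw} such that $u$ and $v$ belong to
\begin{equation}\label{class}
\begin{split}
 &C^0_w([0,\infty);L^1(\Omega))\cap L^3_{loc}(\bom\times[0,\infty))\\
 &\qquad\cap L^{3/2}_{loc}([0,\infty);W^{1,3/2}(\Omega))
 \cap L^\infty((0,\infty);L\log L(\Omega)).
\end{split}
\end{equation}
It is the a.e.~limit of the solutions of (\ref{0eps}) along a sequence $\eps_j\searrow0$.
\end{theo}

Call a constant {\em structural} if it depends only on $\Omega$ and on
$D_i,a_i,\lambda_i$, and thus not on $\chi_1,\chi_2,u_0,v_0$ or $\eps$. The relevant
equilibrium is
\begin{equation}\label{usvs}
 (\us,\vs):=\left\{\begin{array}{ll}
 \Big(\dfrac{\lambda_1+a_1\lambda_2}{1+a_1a_2},
 \dfrac{\lambda_2-a_2\lambda_1}{1+a_1a_2}\Big) & \mbox{if }\lambda_2>a_2\lambda_1,\\[3mm]
 (\lambda_1,0) & \mbox{if }\lambda_2\le a_2\lambda_1.
 \end{array}\right.
\end{equation}

\begin{theo}\label{t2}
There is a structural $\chiss>0$ such that if $\chi_1,\chi_2\in(0,\chiss)$ and
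(\ref{init}) holds, then the solution from Theorem \ref{t1} satisfies
\begin{equation}\label{reg}
 \{u,v\}\subset C^0(\bom\times(T,\infty))\cap L^\infty(\Omega\times(T,\infty))
 \qquad\mbox{for some }T>0,
\end{equation}
and $u(\cdot,t)\to\us$ and $v(\cdot,t)\to\vs$ in $L^\infty(\Omega)$ as $t\to\infty$.
\end{theo}

Both theorems are proved in Sections \ref{s2}--\ref{s6}. The statements in \cite{TW} also
specify the approximation from which the solution arises. To recover this part as well, we
show in Section \ref{s7} that the same argument applies to that approximation.

\begin{theo}\label{t3}
Let $n_1,n_2\in[1,2]$ and $\alpha\in(0,\frac12]$, and assume (\ref{init}) and (\ref{ie}).
Then the thin-film problems (\ref{tf}) have global positive solutions, which along some
sequence $\eps_j\searrow0$ converge a.e.~to a global weak solution of (\ref{0}) in the
class (\ref{class}). Theorem \ref{t2} holds for every such limit.
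\end{theo}

This gives Theorems 1.1--1.3 of \cite{TW}, where stabilization is obtained for
$(n_1,n_2)=(2,2)$ in the first case of (\ref{usvs}) and for $(n_1,n_2)=(2,1)$ in the
second. Two points of reading should be made explicit. As in the proof in \cite{TW}, the
limit may depend on the chosen approximation; no uniqueness is asserted. Moreover, the
counterpart of (\ref{reg}) is printed there with $L^\infty(\Omega\times(0,\infty))$. We
regard this as a misprint, since its proof (\cite[Corollary~6.3]{TW}) gives boundedness
only for large times, and we make no claim of boundedness before time $T$.

\section{Basic estimates for the approximate problems}\label{s2}

We write $\|\cdot\|_p$ for the norm in $L^p(\Omega)$, omit the arguments of $f_1$ and
$f_2$, and set
\[
 A:=\frac{a_1}{a_2},\qquad d:=\min\{D_1,D_2\},\qquad \chi:=\chi_1+\chi_2,\qquad
 I(\varphi):=\io\frac{\varphi_x^2}{\varphi}.
\]
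Let $W^{2,2}_N:=\{\varphi\in W^{2,2}(\Omega):\varphi_x=0\mbox{ on }\pO\}$. The fundamental
theorem of calculus and the Cauchy-Schwarz inequality give
\begin{align}
 \|\varphi\|_\infty&\le|\Omega|^{-1}\|\varphi\|_1+|\Omega|^{1/2}\|\varphi_x\|_2
 &&\mbox{for }\varphi\in W^{1,2}(\Omega),\label{e1}\\
 \|\varphi\|_\infty&\le|\Omega|^{-1}\|\varphi\|_1+\|\varphi\|_1^{1/2}I(\varphi)^{1/2}
 &&\mbox{for positive }\varphi\in W^{1,2}(\Omega),\label{e2}\\
 \|\varphi_x\|_\infty&\le|\Omega|^{1/2}\|\varphi_{xx}\|_2
 &&\mbox{for }\varphi\in W^{2,2}_N.\label{e3}
\end{align}
We need the following properties of $\K$.

\begin{lem}\label{lK}
i) $\io\varphi_x(\K\psi)_x=\io(\K\varphi)_x\psi_x$ for $\varphi,\psi\in W^{1,2}(\Omega)$.\\
ii) $\|(\K\varphi)_{xx}\|_2\le\eps^{-1}\|\varphi\|_2$ for $\varphi\in L^2(\Omega)$, and
$\|(\K\varphi)_{xx}\|_2\le\|\varphi_{xx}\|_2$ for $\varphi\in W^{2,2}_N$.\\
iii) For $\varphi\in L^2(\Omega)$ we have $\|\K\varphi\|_2\le\|\varphi\|_2$, and
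$\K\varphi\to\varphi$ in $L^2(\Omega)$ as $\eps\searrow0$.\\
iv) $\|(\K\varphi)_x\|_{3/2}\le\|\varphi_x\|_{3/2}$ for $\varphi\in W^{1,2}(\Omega)$.
\end{lem}

\begin{proof}
Let $(e_k)_{k\in\N}$ be the orthonormal cosine basis of $L^2(\Omega)$, with
$-e_{kxx}=\mu_ke_k$. As $\K e_k=(1+\eps\mu_k)^{-1}e_k$, parts i)--iii) follow from
Parseval's identity. Next, $w=(\K\varphi)_x$ solves $-\eps w_{xx}+w=\varphi_x$ with $w=0$
on $\pO$. The Green function $\Gamma$ of this problem is symmetric, and by the maximum
principle $\Gamma\ge0$ and $\io\Gamma(x,y)\,dy\le1$. Thus
$|w(x)|^{3/2}\le\io\Gamma(x,y)|\varphi_x(y)|^{3/2}dy$, and integration yields iv).
\end{proof}

Local solvability is a matter of standard semilinear theory.

\begin{lem}\label{lloc}
For each $\eps\in(0,1)$, problem (\ref{0eps}) has a classical solution on a maximal
interval $[0,\tme)$. Its components are positive in $\bom\times[0,\tme)$ and lie in
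\[
 C^0([0,\tme);W^{1,2}(\Omega))\cap C^1((0,\tme);W^{1,2}(\Omega))
 \cap C^0((0,\tme);W^{2,2}_N).
\]
If $\tme<\infty$, then the solution is unbounded in $(W^{1,2}(\Omega))^2$.
\end{lem}

\begin{proof}
If $B$ is a positive definite self-adjoint operator in a Hilbert space $X$ and
$F:D(B^{1/2})\to X$ is Lipschitz on bounded sets, then $w'+Bw=F(w)$ with
$w(0)\in D(B^{1/2})$ has a unique maximal solution in
$C^0([0,T);D(B^{1/2}))\cap C^1((0,T);D(B^{1/2}))\cap C^0((0,T);D(B))$, which is unbounded
in $D(B^{1/2})$ if $T<\infty$ (\cite[Theorems 3.3.3, 3.3.4, 3.5.2]{Henry}). We apply this
to $B={\rm diag}(1-D_i\partial_x^2)$ with domain $(W^{2,2}_N)^2$. By Lemma \ref{lK} ii)
and (\ref{e3}), the remaining terms form a continuous quadratic polynomial from
$D(B^{1/2})=(W^{1,2}(\Omega))^2$ to $(L^2(\Omega))^2$.

Since $\eps(\K\varphi)_{xx}=\K\varphi-\varphi$, the equations show that $\uexx$ and
$\vexx$ are continuous for $t>0$. Each equation can be read as a linear one for its own
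unknown, with coefficients bounded in $\bom\times[0,T]$ for $T<\tme$. Comparison with
$e^{-ct}\min u_0$ and $e^{-ct}\min v_0$, for large $c$, gives positivity.
\end{proof}

\subsection{Mass bounds}

The logistic terms control the quantities
\[
 M_\eps(t):=\io\ue+\io\ve\qquad\mbox{and}\qquad Q_\eps(t):=1+\io\ue^2+\io\ve^2.
\]

\begin{lem}\label{lM}
There are a structural $m>0$ and numbers $m_0,T_1>0$ independent of $\eps$ such that
\[
 M_\eps(t)+\int_{(t-1)_+}^tQ_\eps\le\left\{\begin{array}{ll}
 m_0&\mbox{if }0\le t<\tme,\\ m&\mbox{if }T_1\le t<\tme.\end{array}\right.
\]
\end{lem}

\begin{proof}
The function $z:=\io(\ue+A\ve)$ satisfies
$z'=\io(\lambda_1\ue+A\lambda_2\ve-\ue^2-A\ve^2)$. By Young's inequality,
$z'+z+c_1Q_\eps\le c_2$ with structural $c_1,c_2>0$. Hence $z(t)\le z(0)e^{-t}+c_2$ and
$c_1\int_{(t-1)_+}^tQ_\eps\le z((t-1)_+)+c_2$.
\end{proof}

\subsection{A gradient inequality. Global extensibility}

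One computation will serve both for global solvability and for eventual regularity. Let
\[
 y_\eps(t):=\chi_2^2\io\uex^2+\chi_1^2\io\vex^2\qquad\mbox{and}\qquad
 Y_\eps(t):=\chi_2^2\io\uexx^2+\chi_1^2\io\vexx^2.
\]

\begin{lem}\label{lH}
We have $\tme=\infty$, and with a structural $C>0$,
\begin{equation}\label{H}
 y_\eps'+dY_\eps\le C\,(y_\eps+\chi^2M_\eps^2)\,(Y_\eps+Q_\eps)\qquad\mbox{for all }t>0.
\end{equation}
\end{lem}

\begin{proof}
Put $z:=\K\ve$ and $r:=\chi_1(\ue z_x)_x-\ue f_1$. Testing $u_{\eps t}=D_1\uexx-r$ by
$-2\uexx$ gives
\[
 \frac{d}{dt}\io\uex^2+D_1\io\uexx^2\le\frac1{D_1}\|r\|_2^2,
\]
and by (\ref{e1}) and (\ref{e3}), with a structural $c_1$,
\begin{equation}\label{r}
\begin{split}
 \|r\|_2&\le\chi_1\|\uex\|_2\|z_x\|_\infty
 +\|\ue\|_\infty\big(\chi_1\|z_{xx}\|_2+\|f_1\|_2\big)\\
 &\le c_1\big(\|\uex\|_2+M_\eps\big)\big(\chi_1\|z_{xx}\|_2+Q_\eps^{1/2}\big).
\end{split}
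\end{equation}
Here $\chi_1^2\|z_{xx}\|_2^2\le Y_\eps$ by Lemma \ref{lK} ii). We multiply by $\chi_2^2$
and add $\chi_1^2$ times the analogous inequality for $\ve$ to obtain (\ref{H}) on
$(0,\tme)$. By the other half of Lemma \ref{lK} ii), the $Y_\eps$ on the right of
(\ref{H}) may be replaced by $\chi^2\eps^{-2}Q_\eps$. Gronwall's lemma and Lemma \ref{lM}
then bound $y_\eps$ on bounded subsets of $[0,\tme)$, so that $\tme=\infty$.
\end{proof}

\section{A quasi-entropy inequality}

Let $H(s):=s\ln s-s+1\ge0$ and
\[
 \F(t):=\chi_2\io H(\ue)+\chi_1\io H(\ve),\qquad \D(t):=\chi_2I(\ue)+\chi_1I(\ve).
\]
We fix $\kappa:=d/|\Omega|^2$. Any positive value would do here; this one also suits
Section \ref{s7}.

\begin{lem}\label{lE}
For each $\mu>0$ there is $C(\mu)>0$, depending only on $\mu$ and structural quantities,
such that
\begin{equation}\label{E}
 \F'(t)+\kappa\F(t)+\frac d2\D(t)\le C(\mu)\chi
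 \qquad\mbox{for all $t>0$ with }M_\eps(t)\le\mu.
\end{equation}
\end{lem}

\begin{proof}
Testing by $\ln\ue$ and $\ln\ve$ yields
\begin{align*}
 \frac{d}{dt}\io H(\ue)+D_1I(\ue)&=\chi_1\io\uex(\K\ve)_x+\io f_1\,\ue\ln\ue,\\
 \frac{d}{dt}\io H(\ve)+D_2I(\ve)&=-\chi_2\io\vex(\K\ue)_x+\io f_2\,\ve\ln\ve.
\end{align*}
Both $|s\ln s|$ and $H(s)$ are at most $1+s^{3/2}$. If $M_\eps(t)\le\mu$, then (\ref{e2})
and Young's inequality therefore show that
\begin{equation}\label{kin}
\begin{split}
 \io f_1\,\ue\ln\ue+\kappa\io H(\ue)
 &\le\big(\|f_1\|_1+\kappa|\Omega|\big)\big(1+\|\ue\|_\infty^{3/2}\big)\\
 &\le c_1(\mu)\big(1+I(\ue)^{3/4}\big)\le\frac d2I(\ue)+C(\mu),
\end{split}
\end{equation}
and likewise for $\ve$. Multiply the two identities by $\chi_2$ and $\chi_1$,
respectively, and add. The taxis terms cancel by Lemma \ref{lK} i), and (\ref{E}) results.
\end{proof}

\section{Global existence. Proof of Theorem \ref{t1}}

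We use the solution concept of \cite{TW}.

\begin{defi}\label{dw}
A {\em global weak solution} of (\ref{0}) is a pair of nonnegative measurable functions
$u,v$ on $\Omega\times(0,\infty)$ such that $u^2,v^2,u_x,v_x,uv_x,vu_x$ lie in
$L^1_{loc}(\bom\times[0,\infty))$ and
\begin{align}
 -\int_0^\infty\!\!\io u\varphi_t-\io u_0\varphi(\cdot,0)
 &=\int_0^\infty\!\!\io\big\{(-D_1u_x+\chi_1uv_x)\varphi_x+uf_1\varphi\big\},\label{w1}\\
 -\int_0^\infty\!\!\io v\varphi_t-\io v_0\varphi(\cdot,0)
 &=\int_0^\infty\!\!\io\big\{(-D_2v_x-\chi_2vu_x)\varphi_x+vf_2\varphi\big\}\label{w2}
\end{align}
for all $\varphi\in C_0^\infty(\bom\times[0,\infty))$.
\end{defi}

In this section constants may depend on $\chi_1,\chi_2,u_0,v_0$, but not on $\eps$.

\begin{lem}\label{lB}
There is $C>0$, and for each $T>0$ there is $C(T)>0$, such that
\begin{gather}
 \F(t)+\io\ue(\cdot,t)\ln(\ue(\cdot,t)+e)\le C\qquad\mbox{for all }t\ge0,\label{b1}\\
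 \int_0^T\Big\{\|\ue\|_\infty^2+\io\ue^3\ln(\ue+e)+\io|\uex|^{3/2}\Big\}\le C(T).\label{b2}
\end{gather}
The same bounds hold for $\ve$.
\end{lem}

\begin{proof}
Inequality (\ref{E}) with $\mu=m_0$ bounds $\F$ on $[0,\infty)$ and $\D$ in $L^1((0,T))$.
The first bound gives (\ref{b1}), since $s\ln(s+e)\le c\,(H(s)+1)$. The second bounds
$\int_0^T\|\ue\|_\infty^2$ by (\ref{e2}). It remains to note that
\[
 \io\ue^3\ln(\ue+e)\le\|\ue\|_\infty^2\io\ue\ln(\ue+e)\qquad\mbox{and}\qquad
 |\uex|^{3/2}\le\frac{\uex^2}{\ue}+\ue^3.\qedhere
\]
\end{proof}

The exponents $3$ and $\frac32$ are conjugate, and the logarithm provides the uniform
integrability needed in the taxis terms.

\begin{lem}\label{lC}
Every sequence $\eps\searrow0$ has a subsequence along which $(\ue,\ve)$ converges a.e.~in
$\Omega\times(0,\infty)$ to a global weak solution $(u,v)$ of (\ref{0}) in the class
(\ref{class}).
\end{lem}

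\begin{proof}
Each assertion about $u$ below has a counterpart for $v$ with the same proof. Let $T>0$.
By (\ref{b2}) and Lemma \ref{lK} iv), $\ue$ is bounded in
$L^{3/2}((0,T);W^{1,3/2}(\Omega))$, while $\uex$, $\ue(\K\ve)_x$ and $\ue f_1$ are bounded
in $L^1(\Omega\times(0,T))$. So $u_{\eps t}$ is bounded in
$L^1((0,T);(W_0^{3,2}(\Omega))^\star)$. By the Aubin-Lions lemma
(\cite[Corollary~4]{Simon}), these bounds on $\ue$ and $u_{\eps t}$ imply relative
compactness in $L^{3/2}(\Omega\times(0,T))$. Along a diagonal subsequence, therefore,
$\ue\to u\ge0$ a.e. By (\ref{b2}) and Vitali's theorem,
\begin{equation}\label{conv}
 \ue\to u\ \mbox{ in }L^3(\Omega\times(0,T)),\qquad
 \uex\rightharpoonup u_x\ \mbox{ in }L^{3/2}(\Omega\times(0,T))\qquad\mbox{for all }T>0.
\end{equation}
Lemma \ref{lK} iii) gives $\K\ve\to v$ in $L^2(\Omega\times(0,T))$, so the bounded family
$(\K\ve)_x$ converges weakly to $v_x$ in $L^{3/2}(\Omega\times(0,T))$. Hence
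$\ue(\K\ve)_x\rightharpoonup uv_x$ in $L^1(\Omega\times(0,T))$. Every term in the weak
form of (\ref{0eps}) thus converges, and we obtain (\ref{w1}).

By (\ref{b1}) and Fatou's lemma, for a.e.~$t$ the function $u(\cdot,t)$ lies in
\[
 S:=\Big\{\varphi\in L^1(\Omega):\ \varphi\ge0,\ \io\varphi\ln(\varphi+e)\le C\Big\}.
\]
This set is convex, closed and uniformly integrable, hence weakly compact in
$L^1(\Omega)$. The injection $\iota:\varphi\mapsto(\io\varphi e_k)_{k\in\N}$ is therefore
a homeomorphism of $S$, with the weak topology, onto a compact subset of $\R^\N$. By
(\ref{w1}), $t\mapsto\iota(u(\cdot,t))$ agrees a.e.~with a continuous curve on
$[0,\infty)$ starting at $\iota(u_0)$, and this curve stays in the closed set $\iota(S)$.
After a change on a null set of times, $u$ is thus weakly continuous with values in $S$ and
$u(\cdot,0)=u_0$. Together with (\ref{conv}) this proves (\ref{class}).
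\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Apply Lemma \ref{lC} to any sequence $\eps\searrow0$.
\end{proof}

\section{Eventual bounds. Smallness of $\chi_2u$ and $\chi_1v$}

We now combine (\ref{H}) and (\ref{E}) in the manner of the uniform Gronwall lemma
(\cite[Chapter~III]{Temam}). Since (\ref{E}) supplies a new starting time in every unit
interval, no absorption is needed in (\ref{H}).

\begin{lem}\label{lS}
There are structural $\chis,C>0$ such that whenever $\chi\le\chis$, there is $\ts>0$,
independent of $\eps$, with
\begin{equation}\label{small}
 \|\chi_2\ue(\cdot,t)\|_{W^{1,2}(\Omega)}+\|\chi_1\ve(\cdot,t)\|_{W^{1,2}(\Omega)}\le C\chi
 \qquad\mbox{for all }t>\ts.
\end{equation}
\end{lem}

\begin{proof}
All $c_i$ below are structural. For $t\ge T_1$ we may use (\ref{E}) with $\mu=m$, and
$\F(T_1)$ is bounded independently of $\eps$ by (\ref{b1}). So there is $\ts>T_1+1$,
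independent of $\eps$, such that $\F\le(1+C(m)/\kappa)\chi$ on $(\ts-1,\infty)$.

Fix $t>\ts$. As $\F\ge0$, integration of (\ref{E}) gives $\int_{t-1}^t\D\le c_1\chi$, so
that $\D(t_0)\le c_1\chi$ for some $t_0\in(t-1,t)$. Since $I$ is homogeneous of degree
one, both $\varphi=\chi_2\ue(\cdot,t_0)$ and $\varphi=\chi_1\ve(\cdot,t_0)$ satisfy
$I(\varphi)\le c_1\chi$ and $\|\varphi\|_1\le m\chi$. By (\ref{e2}),
\[
 \io\varphi_x^2\le\|\varphi\|_\infty I(\varphi)\le c_2\chi^2.
\]
For $z:=y_\eps+m^2\chi^2$ we thus know, using also Lemmas \ref{lH} and \ref{lM}, that
\[
 z(t_0)\le c_3\chi^2,\qquad z'+(d-c_4z)Y_\eps\le c_4Q_\eps z\quad\mbox{on }(t_0,t),
 \qquad\int_{t_0}^tQ_\eps\le m.
\]
Choose $\chis$ such that $c_3e^{c_4m}\chis^2<d/c_4$. As long as $z\le d/c_4$, Gronwall's
lemma gives $z\le c_3e^{c_4m}\chi^2<d/c_4$. By continuity this bound holds on all of
$[t_0,t]$, and with (\ref{e1}) it implies (\ref{small}).
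\end{proof}

This information is inherited by the limit.

\begin{cor}\label{cS}
Let $\chi\le\chis$ and let $(u,v)$ be as in Lemma \ref{lC}. Then $u(\cdot,t)$ and
$v(\cdot,t)$ are bounded in $W^{1,2}(\Omega)$ uniformly for $t>\ts$, and (\ref{reg}) holds
with $T=\ts$. Moreover, with a structural $C>0$,
\begin{equation}\label{eta}
 U:=\chi_2u\le\eta\quad\mbox{and}\quad V:=\chi_1v\le\eta
 \quad\mbox{in }\bom\times(\ts,\infty),\qquad\mbox{where }\eta:=C\chi.
\end{equation}
\end{cor}

\begin{proof}
By weak lower semicontinuity, $(u,v)$ satisfies (\ref{small}) for a.e.~$t>\ts$, and then
for all $t>\ts$ by weak continuity in $L^1(\Omega)$. As $W^{1,2}(\Omega)$ embeds compactly
into $C^0(\bom)$, it follows that $u$ and $v$ are continuous on $(\ts,\infty)$ with values
in $C^0(\bom)$, and that (\ref{eta}) holds.
\end{proof}

\section{Stabilization. Proof of Theorem \ref{t2}}\label{s6}

The approximation plays no role in this section: $(u,v)$ is any global weak solution in
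the class (\ref{class}) with the properties stated in Corollary \ref{cS}.

For $t>\ts$ the fluxes and kinetic terms are bounded in $L^2(\Omega)$, so that $u_t$ and
$v_t$ lie in $L^\infty((\ts,\infty);(W^{1,2}(\Omega))^\star)$. Mollification in time
therefore justifies the chain rule: for $\Phi\in C^2([0,\infty))$, the function
$\io\Phi(u)$ is Lipschitz on $(\ts,\infty)$, and a.e.
\begin{equation}\label{chain}
 \frac{d}{dt}\io\Phi(u)=-D_1\io\Phi''(u)u_x^2+\io u\Phi''(u)u_xV_x+\io u\Phi'(u)f_1.
\end{equation}
The same holds for $v$, with $(D_1,V,f_1)$ replaced by $(D_2,-U,f_2)$.

We first show that $\Phi=-\ln$ is admissible. The idea of bounding $-\io\ln u$ through its
own dissipation is taken from \cite[Section~8]{TW}.

\begin{lem}\label{lL}
For all $t>\ts$ we have $\ln u(\cdot,t),\ln v(\cdot,t)\in L^1(\Omega)$, and for
$t_2>t_1>\ts$,
\begin{align*}
 \Big[-\io\ln u\Big]_{t_1}^{t_2}&\le\int_{t_1}^{t_2}\!\!\io
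 \Big\{-\frac{D_1}{2\eta^2}U_x^2+\frac1{2D_1}V_x^2-f_1\Big\},\\
 \Big[-\io\ln v\Big]_{t_1}^{t_2}&\le\int_{t_1}^{t_2}\!\!\io
 \Big\{-\frac{D_2}{2\eta^2}V_x^2+\frac1{2D_2}U_x^2-f_2\Big\}.
\end{align*}
\end{lem}

\begin{proof}
We treat $u$; the proof for $v$ is the same. For $\delta>0$ let
$w_\delta:=-\io\ln(u+\delta)$ and $J_\delta:=\io u_x^2/(u+\delta)^2$. By (\ref{chain}) and
Young's inequality,
\begin{equation}\label{wd}
 w_\delta'\le-\frac{D_1}2J_\delta+\frac1{2D_1}\io V_x^2-\io\frac{u}{u+\delta}f_1
 \qquad\mbox{a.e.~in }(\ts,\infty).
\end{equation}
Fix $T>\ts$. From (\ref{w1}) we get $\frac{d}{dt}\io u\ge-\|f_1\|_\infty\io u$ on
$(0,\infty)$, where $\|f_1\|_\infty\in L^1((0,T))$ by (\ref{class}). Hence there is
$c_1>0$ such that $\max u(\cdot,t)\ge c_1$ for all $t\in(\ts,T)$. Integrating
$(\ln(u+\delta))_x$ from a maximum point, we find that
$w_\delta\le c_2+|\Omega|^{3/2}J_\delta^{1/2}$ with $c_2:=-|\Omega|\ln c_1$. Thus
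(\ref{wd}) gives $w_\delta'\le c_3-c_4(w_\delta-c_2)_+^2$ on $(\ts,T)$, with $c_3,c_4>0$
independent of $\delta$. By comparison,
\[
 w_\delta(t)\le c_2+\sqrt{c_3/c_4}+\frac1{c_4(t-\ts)}\qquad\mbox{for all }t\in(\ts,T).
\]
By monotone convergence $\ln u(\cdot,t)$ is integrable, and in particular $u>0$ a.e. Now
use $J_\delta\ge(\eta+\chi_2\delta)^{-2}\io U_x^2$ in (\ref{wd}), integrate over
$(t_1,t_2)$ and let $\delta\searrow0$.
\end{proof}

Volterra's functional now covers both cases in (\ref{usvs}). When $\vs=0$ we add a
multiple of $\io v^2$, as in \cite[Section~9]{TW}.

\begin{lem}\label{lV}
If $\chi$ is below a structural threshold, then
\begin{equation}\label{int}
 \int_{\ts+1}^\infty\io\big\{(u-\us)^2+(v-\vs)^2\big\}<\infty.
\end{equation}
\end{lem}

\begin{proof}
The function $\mathcal E:=\io(u-\us\ln u)+A\io(v-\vs\ln v)$ is finite on $(\ts,\infty)$
and bounded from below. In both cases $f_1(\us,\vs)=0$ and $(v-\vs)f_2(\us,\vs)\le0$.
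Since $Aa_2=a_1$, this implies
\[
 (u-\us)f_1(u,v)+A(v-\vs)f_2(u,v)\le-(u-\us)^2-A(v-\vs)^2.
\]
Write $\iint$ for the integral over $\Omega\times(\ts+1,t)$. Lemma \ref{lL} and
(\ref{chain}) with $\Phi(s)=s$ yield
\begin{equation}\label{LV}
\begin{split}
 &\big[\mathcal E\big]_{\ts+1}^t+\iint(u-\us)^2+A\iint(v-\vs)^2\\
 &\qquad\le\Big(\frac{A\vs}{2D_2}-\frac{D_1\us}{2\eta^2}\Big)\iint U_x^2
 +\Big(\frac{\us}{2D_1}-\frac{AD_2\vs}{2\eta^2}\Big)\iint V_x^2.
\end{split}
\end{equation}
If $\vs>0$, both coefficients on the right are negative once $\eta=C\chi$ is small, and
(\ref{int}) follows.

If $\vs=0$, we use the chain rule for $v$ with $\Phi(s)=\chi_1^2s^2$:
\begin{align*}
 \frac{d}{dt}\io V^2&=-2D_2\io V_x^2-2\io VU_xV_x+2\io V^2f_2\\
 &\le-D_2\io V_x^2+\frac{\eta^2}{D_2}\io U_x^2+2\lambda_2\chi_1^2\io v^2.
\end{align*}
Integrate this, multiply by $\frac{\lambda_1}{2D_1D_2}$ and add the result to (\ref{LV}).
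The terms with $V_x^2$ cancel. The coefficient of $\iint U_x^2$ is nonpositive if
$\eta^2\le D_1D_2$, and the term with $v^2$ is absorbed on the left if
$2\lambda_1\lambda_2\chi_1^2\le AD_1D_2$. Again (\ref{int}) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Choose $\chiss$ so small that Corollary \ref{cS} and Lemma \ref{lV} apply whenever
$\chi<2\chiss$. Then (\ref{reg}) holds. The function $t\mapsto\io(u-\us)^2$ is Lipschitz
on $(\ts+1,\infty)$ by (\ref{chain}) and integrable by (\ref{int}), so it tends to $0$.
Since $(u(\cdot,t))_{t>\ts}$ is relatively compact in $C^0(\bom)$, we conclude that
$u(\cdot,t)\to\us$ uniformly. The same argument applies to $v$.
\end{proof}

\section{The thin-film approximation. Proof of Theorem \ref{t3}}\label{s7}

This section is not needed for Theorems \ref{t1} and \ref{t2}. We check that the
approximation of \cite{TW} satisfies our three basic estimates, Lemmas \ref{lM}, \ref{lH}
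and \ref{lE}, and that its artificial terms vanish in the limit. The testing procedures
follow \cite{TW} and \cite{BF}. With
\[
 b_i(s):=\frac{s^4}{s^{4-n_i}+\eps},\qquad h_i(s):=\frac{s^{5-n_i}}{s^{4-n_i}+\eps},\qquad
 g(s):=\frac{3s^3}{3s^2+\eps},
\]
and with the index $\eps$ of the unknowns suppressed, the problems are
\begin{equation}\label{tf}
 \left\{\begin{array}{l}
 u_t=-\eps(b_1(u)u_{xxx})_x+\eps^{\frac\alpha2}(u^{-\alpha}u_x)_x+D_1u_{xx}
 -\chi_1(h_1(u)v_x)_x+g(u)f_1,\\[1mm]
 v_t=-\eps(b_2(v)v_{xxx})_x+\eps^{\frac\alpha2}(v^{-\alpha}v_x)_x+D_2v_{xx}
 +\chi_2(h_2(v)u_x)_x+g(v)f_2,\\[1mm]
 u_x=v_x=u_{xxx}=v_{xxx}=0\ \mbox{ on }\pO,\qquad (u,v)|_{t=0}=(u_{0\eps},v_{0\eps}).
 \end{array}\right.
\end{equation}
The data are assumed to satisfy
\begin{equation}\label{ie}
 \left\{\begin{array}{l}
 u_{0\eps}\in C^5(\bom),\quad u_{0\eps x}=u_{0\eps xxx}=0\mbox{ on }\pO,\quad
 \frac12\inf u_0\le u_{0\eps}\le u_0+1,\\[1mm]
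 \io u_{0\eps x}^2\le\io u_{0x}^2+1,\quad u_{0\eps}\to u_0\mbox{ a.e.~as }\eps\searrow0,
 \quad\mbox{and likewise for }v_{0\eps}.
 \end{array}\right.
\end{equation}
The two equations are treated alike, so we display only the first and write $n,b,h$ for
$n_1,b_1,h_1$. From $1/b=s^{-n}+\eps s^{-4}$ and $1/h=s^{-1}+\eps s^{n-5}$ one reads off
that
\begin{equation}\label{bh}
 b\le s^n,\qquad 0\le b'\le4s^{n-1},\qquad 0\le h'\le4,\qquad h^2/b\le s^{2-n}\le1+s.
\end{equation}
Moreover, since $\eps s/(s^p+\eps)\le\eps^{1/p}$ for $p\ge1$,
\begin{equation}\label{hg}
 0\le s-h(s)\le\eps^{1/3}\qquad\mbox{and}\qquad0\le s-g(s)\le\eps^{1/3}.
\end{equation}

\begin{lem}\label{lT1}
Problem (\ref{tf}) has a global positive solution, and it satisfies the conclusions of
Lemmas \ref{lM} and \ref{lH}.
\end{lem}

\begin{proof}
{\em Local existence.} We use the following result (\cite[Section~12]{Amann},
\cite[Theorem~1.1]{MW}). Let $E_1$ embed densely and compactly into $E_0$, with complex
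interpolation spaces $E_\theta$. Let $O\subset E_{1/4}$ be open and
$\mathcal A:O\to\mathcal L(E_1,E_0)$ locally Lipschitz, each $-\mathcal A(w)$ generating
an analytic $C_0$-semigroup on $E_0$ with domain $E_1$. Then $w'+\mathcal A(w)w=0$ with
$w(0)\in O\cap E_1$ has a maximal solution in $C^0([0,T);E_1)\cap C^1([0,T);E_0)$, and if
$T<\infty$, its orbit is unbounded in $E_{1/2}$ or has distance zero from $\partial O$.

Take $E_0=(L^2(\Omega))^2$ and let $E_1\subset(W^{4,2}(\Omega))^2$ be defined by the
boundary conditions, so that $E_{1/4}=(W^{1,2}(\Omega))^2$ and $E_{1/2}=(W^{2,2}_N)^2$.
Let $O$ consist of the pairs positive in $\bom$. Writing $g(u)f_1=(g(u)f_1/u)\,u$, we put
(\ref{tf}) into the above form. The principal part
${\rm diag}(\eps b_i(w_i)\partial_x^4)$ is self-adjoint and nonnegative for the weights
$1/b_i(w_i)$. The other terms have order at most $3$ and coefficients in $L^2(\Omega)$
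which depend locally Lipschitz continuously on $w\in O$, so they are compact from $E_1$ to
$E_0$. Thus the result applies, and the regularity it provides justifies all computations
below.

{\em Mass and gradient inequalities.} By (\ref{hg}), $|g(u)f_1-uf_1|\le|f_1|$. This adds
only terms of linear growth to the proof of Lemma \ref{lM}, which therefore remains valid.
Next, the number
\[
 P:=\io u^{-\alpha-1}u_x^2u_{xx}=\frac{\alpha+1}3\io u^{-\alpha-2}u_x^4
\]
satisfies $P\le\frac3{\alpha+1}\io u^{-\alpha}u_{xx}^2$ by the Cauchy-Schwarz inequality.
As $\alpha\le\frac12$, it follows that
$\io(u^{-\alpha}u_x)_xu_{xx}=\io u^{-\alpha}u_{xx}^2-\alpha P\ge0$. Testing by $-u_{xx}$
thus gives
\begin{equation}\label{tH}
 \frac12\frac{d}{dt}\io u_x^2+\eps\io b(u)u_{xxx}^2+D_1\io u_{xx}^2\le\io ru_{xx},
 \qquad r:=\chi_1(h(u)v_x)_x-g(u)f_1.
\end{equation}
By (\ref{bh}) and (\ref{hg}), $r$ obeys (\ref{r}) with $z=v$, up to a factor $4$. This
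proves (\ref{H}).

{\em Extensibility.} Suppose that the maximal existence time is finite; constants may now
depend on it and on $\eps$. By (\ref{bh}), the taxis term in (\ref{tH}) is
\[
 -\chi_1\io h(u)v_xu_{xxx}\le\eps\io b(u)u_{xxx}^2
 +\frac{\chi_1^2}{4\eps}\|v_x\|_\infty^2\io(1+u).
\]
As $\|v_x\|_\infty^2\le2\|v_x\|_2\|v_{xx}\|_2$, the last term is at most
$\frac{D_2}2\io v_{xx}^2+c\io v_x^2$. The kinetic term is at most
$\frac{D_1}2\io u_{xx}^2+cQ_\eps(1+\io u_x^2)$. Adding the inequality for $v$ and using
Gronwall's lemma, we find that $u$ and $v$ are bounded in $W^{1,2}(\Omega)$.

Let $G''=1/b$ with $G(1)=G'(1)=0$. Then $G\ge0$, and as $s\searrow0$ we have
$G(s)\sim\frac\eps6s^{-2}$ and $g(s)G'(s)\to-1$. Testing by $G'(u)$ and using Young's
inequality and (\ref{bh}), we obtain
\[
 \frac{d}{dt}\io G(u)+\eps\io u_{xx}^2
 \le\frac{\chi_1^2}{4D_1}\io\frac{h^2(u)}{b(u)}v_x^2+\io g(u)G'(u)f_1\le c.
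\]
So $\|1/u\|_2$ is bounded. Since $\|(\ln u)_x\|_1\le\|u_x\|_2\|1/u\|_2$, the function
$\ln u$ is bounded in $W^{1,1}(\Omega)$. Hence $u$, and likewise $v$, has a positive lower
bound.

With these bounds the equation shows that for each $\delta>0$,
\[
 \|u_t+\eps b(u)u_{xxxx}\|_2\le c\big(1+\|u\|_{C^3(\bom)}+\|v\|_{C^3(\bom)}\big)
 \le\delta\big(\|u_{xxxx}\|_2+\|v_{xxxx}\|_2\big)+c(\delta),
\]
the last step being Ehrling's lemma. Testing the equations by $u_{xxxx}$ and $v_{xxxx}$
and taking $\delta$ small gives $\frac{d}{dt}\io(u_{xx}^2+v_{xx}^2)\le c$. The orbit is
thus bounded in $E_{1/2}$ and stays away from $\partial O$, a contradiction.
\end{proof}

For the entropy, we replace $H(u)$ and $H(v)$ in the definition of $\F$ by the larger
quantities $H_1(u)$ and $H_2(v)$, where
\[
 H_i(s):=H(s)+\frac{\eps s^{n_i-3}}{(3-n_i)(4-n_i)},\qquad\mbox{so that}\quad
 H_i''=\frac1{h_i}.
\]
By (\ref{ie}), $\F(0)$ is bounded independently of $\eps$.

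\begin{lem}\label{lT2}
For each $T>0$ there is $\eps_0(T)>0$ such that the conclusion of Lemma \ref{lE} holds for
$t<T$ and $\eps<\eps_0(T)$, with $C(\mu)$ independent of $T$. Moreover,
\begin{equation}\label{xx}
 \eps\int_0^T\!\!\io\big(u^{n_1-1}u_{xx}^2+v^{n_2-1}v_{xx}^2\big)\le C(T)
 \qquad\mbox{for all }\eps\in(0,1).
\end{equation}
\end{lem}

\begin{proof}
We test by $H_1'(u)$. The fast diffusion term has a favorable sign. As $b/h=s^{n-1}$, the
fourth-order term contributes $\eps$ times
\[
 \io u^{n-1}u_xu_{xxx}=-\io u^{n-1}u_{xx}^2+\frac{(n-1)(n-2)}3\io u^{n-3}u_x^4
 \le-\io u^{n-1}u_{xx}^2.
\]
Since $|gH_1'|\le|s\ln s|+\frac32s^{n-1}\le3(1+s^{3/2})$, the kinetic term can be
estimated as in (\ref{kin}). Whenever $M_\eps(t)\le\mu$, we arrive at
\begin{equation}\label{tE}
\begin{split}
 &\frac{d}{dt}\io H_1(u)+\kappa\io H(u)+\frac d2I(u)+d\eps\io u^{n-5}u_x^2
 +\eps\io u^{n-1}u_{xx}^2\\
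 &\qquad\le\chi_1\io u_xv_x+c(\mu).
\end{split}
\end{equation}
The taxis terms cancel in the weighted sum with the inequality for $v$. Taking $\mu=m_0$
and integrating, we obtain (\ref{xx}) and an $\eps$-independent bound for $\int_0^T\D$,
hence by (\ref{e2}) one for $\int_0^T\|f_1\|_\infty$. As
$\frac{d}{dt}\io u\ge-\|f_1\|_\infty\io u$, there is $c_1(T)>0$ with
$\max u(\cdot,t)\ge c_1(T)$ for all $t<T$ and all $\eps$. Integrating $(u^{(n-3)/2})_x$
from a maximum point of $u$, we infer that
\[
 \kappa\io(H_1-H)(u)\le\frac{\kappa\eps}2\io u^{n-3}
 \le\kappa\eps|\Omega|\,c_1(T)^{n-3}+\kappa|\Omega|^2\eps\io u^{n-5}u_x^2.
\]
The first term on the right is at most $1$ for $\eps<\eps_0(T)$, and $\kappa|\Omega|^2=d$.
Thus (\ref{tE}) and its counterpart for $v$ give (\ref{E}) with $C(\mu)=c(\mu)+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
To obtain their bounds up to a time $T$, the proofs of Lemmas \ref{lB} and \ref{lS} use
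only Lemma \ref{lM}, (\ref{H}) and (\ref{E}) up to that time. By Lemmas \ref{lT1} and
\ref{lT2}, these bounds therefore hold for (\ref{tf}) on $(0,T)$ when $\eps<\eps_0(T)$.
The time $\ts$ and the constants in (\ref{b1}) and (\ref{small}) do not depend on $T$.

Test the first equation by $\psi\in C^2(\bom)$ with $\psi_x=0$ on $\pO$. After two
integrations by parts, the two artificial terms are bounded by
$\rho_\eps(t)\|\psi\|_{C^2(\bom)}$, where by (\ref{bh}) we may take
\[
 \rho_\eps:=\eps\io\big(u^n+4u^{n-1}|u_x|\big)|u_{xx}|+2\eps^{\alpha/2}\io u^{1-\alpha}.
\]
Write $\iint$ for the integral over $\Omega\times(0,T)$. As $\iint u^{n+1}\le c$ by
(\ref{b2}), the Cauchy-Schwarz inequality and (\ref{xx}) show successively that
\begin{gather*}
 \iint u^n|u_{xx}|\le c\eps^{-1/2},\qquad
 \iint u^{n-1}u_x^2=-\frac1n\iint u^nu_{xx}\le c\eps^{-1/2},\\
 \iint u^{n-1}|u_xu_{xx}|\le c\eps^{-3/4}.
\end{gather*}
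Hence $\int_0^T\rho_\eps\to0$ as $\eps\searrow0$.

We restore the index $\eps$. By the above, $u_{\eps t}$ and $v_{\eps t}$ are bounded in
$L^1((0,T);(W_0^{3,2}(\Omega))^\star)$. As in Lemma \ref{lC}, every sequence
$\eps\searrow0$ thus has a subsequence along which $(\ue,\ve)\to(u,v)$ a.e.~and in the
sense of (\ref{conv}). By (\ref{hg}), $h(\ue)$ and $g(\ue)$ also converge to $u$ in
$L^3(\Omega\times(0,T))$. This gives (\ref{w1}) and (\ref{w2}) for test functions with
$\varphi_x=0$ on $\pO$. For general $\varphi$, apply this to
\[
 \varphi_k(x,t):=\varphi(x_0,t)+\int_{x_0}^x\zeta_k(\xi)\varphi_x(\xi,t)\,d\xi,
\]
where $x_0\in\Omega$, $\zeta_k\in C_0^\infty(\Omega)$ and $0\le\zeta_k\nearrow1$, and use
dominated convergence.

Property (\ref{class}) now follows as in Lemma \ref{lC}, and for $\chi\le\chis$ Corollary
\ref{cS} follows from (\ref{small}) as before. Section \ref{s6} uses nothing else, so
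Theorem \ref{t2} holds for $(u,v)$.
\end{proof}

\end{document}
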